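\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cnd}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\poly}{\operatorname{poly}}

\title{Nearly Optimal Ordering in Single-Item Inventory Models with Random Supplies and Lead Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies single-item inventory models with backorders in which each order incurs a fixed cost, arrives after a lead time $L$, and delivers a random proportion of the amount requested. Review may be continuous or periodic, and the criterion is the long-term average cost. Since yields are seen only on delivery, the state includes every outstanding order. We give an approximation scheme which produces a policy whose cost is within a factor $1+\e$ of the infimum over all admissible policies. Its number of operations depends only on $\e$ and on bounds for the cost ratio and the shapes of the yield and demand distributions. It does not grow with the lead time. For long lead times the policy is explicit. With Brownian demand, a reorder-point rule with lots of order $L^{-1/4}$ has an additive optimality gap $O(L^{-1/4})$. Under periodic review, a linear inflation rule whose factor is of order $L^{-1/2}$ has a bounded gap, whereas every fixed inflation factor loses a constant proportion of the optimal cost.
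\end{abstract}

\section{Introduction}
This paper studies the control of an inventory whose supplier is both slow and unreliable. We show that a nearly optimal ordering policy can be found with an amount of work that does not depend on the lead time, and we identify such policies explicitly when the lead time is long.

Let $D(t)$ be the cumulative demand, which has stationary independent increments and mean rate $\mu>0$. An order of nominal size $q_k$ placed at time $\tau_k$ delivers the amount $U_kq_k$ at time $\tau_k+L$. The yields $U_k$ are independent copies of a random variable $U$, and $U_k$ becomes known only on delivery. The inventory level is
\begin{equation}\label{dyn}
X(t)=x_0+\sum_{k}I_{\{\tau_k+L\le t\}}U_kq_k-D(t),
\end{equation}
with negative values representing backorders. Let $N(t)$ count the orders placed by time $t$, let $K$ be the fixed cost of an order, and put $c(x)=hx^++bx^-$. The cost of a policy $\pi$ is
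\begin{equation}\label{cost}
J(\pi)=\limsup_{T\to\infty}\frac1T\,\EE\left[\int_0^Tc(X(t))\,dt+KN(T)\right],
\end{equation}
and $J^*$ denotes its infimum over all admissible policies.

Two special cases reduce to one dimension. If $U$ is constant, the stock on hand and on order can be combined into the inventory position \citep{KS}. If $L=0$, nothing is ever outstanding, and \citet{HSZ} prove that a nominal $(s,S)$ policy is optimal for a wide class of diffusion models. When both features are present, the size of each outstanding order determines the risk it carries and its age determines when that risk is resolved. The dimension of the state then grows with $L$ under periodic review and is unbounded under continuous review.

\citet{HSZ} point to the search for optimal or nearly optimal policies as the aim shared by the literature on random yield; see \citet{YL} for a survey. Under periodic review, order-up-to policies are not optimal even without a lead time \citep{HG}, and \citet{SW} obtain partial structural results when there is a fixed cost. Most later work concerns heuristics, in particular the linear inflation rules studied by \citet{BM}, \citet{HN} and, with lead times, \citet{IK}. \citet{ML} treat a continuous-review model with defective items within a given class of policies. As far as we know, no policy for \eqref{dyn}--\eqref{cost} with general lead time has been proved to be close to $J^*$.

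The closest guarantee is for lost sales. \citet{BGY} show that constant orders are asymptotically optimal under random supply as $L\to\infty$, extending \citet{GKLSS} and \citet{XG}. With backorders, constant orders make the inventory level a random walk, so that result does not transfer. From this line of work we take the idea of combining a simple policy for long lead times with dynamic programming for short ones. The approximation schemes of \citet{Hal} and \citet{CDJ} require a state of fixed dimension. Damped ordering, which appears in our periodic-review policy, has been used for crossing orders by \citet{Dis} and \citet{Wang}. The latter also proves an asymptotic guarantee for that model.

Our main result, Theorem~\ref{main}, is an approximation scheme for both kinds of review. It rests on a dichotomy. If the mean lead-time demand $\mu L$ is large compared with $J^*$, an explicit two-parameter policy is nearly optimal (Theorem~\ref{explicit}). Otherwise a bounded number of orders, on bounded grids of sizes and times, suffices for each planning cycle. In comparison with \citet{HSZ}, we admit lead times and demand with jumps, but we require state-independent demand, proportional yields and piecewise linear costs. The work of the scheme is exponential in a power of $1/\e$, and we have not tried to optimize constants.

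The sections are arranged as follows. Section~\ref{s:form} formulates the model, proves a lower bound for all policies and analyzes the explicit policies. Section~\ref{s:block} introduces a finite-horizon problem and solves it approximately, and Section~\ref{s:steer} shows how to restore its initial state. These results are combined in Section~\ref{s:opt} to prove the main theorem. Section~\ref{s:ex} obtains sharp long-lead-time results for the Brownian model and for linear inflation rules.

\section{Formulation and Explicit Policies}\label{s:form}

\subsection{Formulation of the model}
We measure orders in expected delivered units and choose the monetary unit so that $\EE U=1$ and $\min(h,b)=1$. A single number $\kappa\ge2$ bounds the shape of the data.

\begin{cnd}\label{c:yield}
The yields are independent of the demand, and
\[
0\le U\le\kappa,\qquad \EE|U-1|\ge1/\kappa,\qquad \max(h,b)\le\kappa .
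\]
\end{cnd}

Every bounded, nondegenerate yield law satisfies this condition for some $\kappa$. It implies that $c$ is $\kappa$-Lipschitz, that $c(x)\ge|x|$, and that $\rho^2:=\operatorname{Var}U\le\kappa-1$.

\begin{cnd}\label{c:demand}
Orders are placed at times in a set $\TT$, the lead time $L\in\TT$ is positive, and one of the following holds.
\begin{itemize}
\item[(C)] \emph{Continuous review.} Here $\TT=[0,\infty)$, $\delta:=0$ and $K>0$. The demand is a L\'evy process without negative jumps, with finite mean rate $\mu>0$, Gaussian variance $\sigma_0^2$ and L\'evy measure $\Pi$. We put $\sigma^2=\sigma_0^2+\int u^2\,\Pi(du)\le\infty$.
\item[(P)] \emph{Periodic review.} Here $\TT=\{0,\delta,2\delta,\dots\}$ and $K\ge0$. The demand $D(t)$ is the sum of $\lfloor t/\delta\rfloor$ i.i.d.\ nonnegative variables with mean $\mu\delta>0$ and variance $\sigma^2\delta\le\kappa(\mu\delta)^2$.
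\end{itemize}
\end{cnd}

Case (C) includes Brownian, compound Poisson and gamma demand. In case (P) all processes are constant between reviews, and $L=\delta$ is the model in which an order arrives within the period in which it is placed. The next condition is needed only for the approximation scheme.

\begin{cnd}\label{c:lumpy}
In case (C), $\mu^{-1}\int u^2\,\Pi(du)\le\kappa\,(\mu L+\sqrt{K\mu})$.
\end{cnd}

This excludes individual demands that are typically far larger than both the lead-time demand and the economic order quantity. It always holds for Brownian demand.

An \emph{admissible policy} is a sequence $(\tau_k,q_k)$ with $q_k>0$ and with $\tau_k\in\TT\cup\{\infty\}$ nondecreasing and tending to infinity. Decisions at time $t$ may use the demand up to $t$, the yields of the orders delivered by $t$, and independent randomization. We write $\F_t$ for this information. In case (P) at most one order is placed per review. In case (C) several orders may be placed at one instant, each with its own fixed cost and yield. Thus $(\tau_k,q_k)$ is independent of $U_k$. Moreover, given $\F_t$, the outstanding yields and the future increments of $D$ are independent and have their original laws. Initially nothing is on order, and all results hold for every $x_0$.

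\begin{rem}
A policy with finite cost receives supply at the long-run rate $\mu$. A charge per unit ordered or received therefore adds the same constant to the cost of every such policy. Omitting it only strengthens multiplicative guarantees.
\end{rem}

\subsection{Important functions}
For a nonnegative process $f$, write $\av{f}=\limsup_TT^{-1}\int_0^T\EE f(t)\,dt$. Let $O(t)=\{k:t-L<\tau_k\le t\}$ be the set of outstanding orders, $n(t)$ their number and $P(t)$ their total nominal size. The \emph{position} is $Y(t)=X(t)+P(t)-\mu L$. By \eqref{dyn},
\begin{equation}\label{ahead}
X(t+L)=Y(t)+\sum_{k\in O(t)}(U_k-1)q_k-Z_t,
\end{equation}
where $Z_t=D(t+L)-D(t)-\mu L$ is independent of $\F_t$ and distributed as $Z:=D(L)-\mu L$.

\begin{lem}\label{l:pipe}
Every policy satisfies $\av{(P-\mu L)^+}\le J$ and $\av{(P-\mu L)^-}\le J$.
\end{lem}

\begin{proof}
We have $P(t)-\mu L=Y(t)-X(t)$ and $Y(t)=\EE[X(t+L)\mid\F_t]$. Hence $\EE(P(t)-\mu L)^\pm\le\EE X(t+L)^\pm+\EE X(t)^\mp$. Now average over $t$ and use $c(x)\ge|x|$.
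\end{proof}

Let $\N$ be the set of positive integers in case (C), and let $\N=\{1,\dots,L/\delta\}$ in case (P). For $n\in\N$ and $y\in\mathbb R$, define
\begin{equation}\label{Fdef}
Q=\frac{\mu L}{n},\qquad A_n=Q\sum_{i=1}^n(U_i-1),\qquad F(n,y)=\frac{Kn}{L}+\EE\,c(y+A_n-Z),
\end{equation}
and let $\Phi=\min_{n,y}F(n,y)$. The minimum is attained and is positive. The function $F$ is the cost rate of an idealized system in which exactly $n$ equal lots are always outstanding and the position is always $y$.

Write $S\preceq S'$ if $\EE f(S)\le\EE f(S')$ for all convex Lipschitz $f$. This order is preserved by adding an independent variable to both sides. By Jensen's inequality, a variable increases in this order when an independent centered variable is added, and a centered variable increases when it is multiplied by a factor at least one. Averaging over cyclic permutations of the yields also gives
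\begin{equation}\label{schur}
\frac{q_1+\dots+q_n}{n}\sum_{i=1}^n(U_i-1)\preceq\sum_{i=1}^nq_i(U_i-1),\qquad q_i\ge0 .
\end{equation}
In particular, $A_{n'}\preceq A_n$ for $n'\ge n$.

\begin{lem}\label{l:basic}
If $S,S'$ are independent and centered, then $\EE c(y+S+S')\ge\max(|y|,\frac12\EE|S|)$. Furthermore,
\begin{equation}\label{mz}
\EE\Big|\sum_iq_i(U_i-1)\Big|\ge\frac1{3\kappa}\Big(\sum_iq_i^2\Big)^{1/2}.
\end{equation}
Consequently, with $F=F(n,y)$ and $\Lambda=\mu L/F$,
\begin{equation}\label{small-lots}
\EE|Z|\le2F,\qquad \EE|A_n|\le2F,\qquad n\ge\frac{\Lambda^2}{36\kappa^2},\qquad Q\le\frac{36\kappa^2F}{\Lambda}.
\end{equation}
\end{lem}

\begin{proof}
By Jensen's inequality, $\EE c(y+S+S')$ is at least $|y|$ and at least $\EE|y+S|\ge\EE|S|-|y|$. This gives the first claim. Inserting independent random signs into the sum in \eqref{mz} increases its mean absolute value by a factor of at most $2$. Khintchine's inequality, with the constant $1/\sqrt2$ of \citet{Sz}, therefore bounds the left side below by $(2\sqrt2)^{-1}\EE(\sum q_i^2(U_i-1)^2)^{1/2}$. Jensen's inequality for the Euclidean norm gives \eqref{mz}. Thus $\mu L/(3\kappa\sqrt n)\le\EE|A_n|\le2F$, and \eqref{small-lots} follows.
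\end{proof}

\begin{prop}\label{p:lower}
Assume Conditions \ref{c:yield} and \ref{c:demand}. Then $\dfrac1{J^*}\le\dfrac1\Phi+\dfrac1{\mu L}$.
\end{prop}

\begin{proof}
Fix a policy with finite cost, condition on $\F_t$, and let $\theta=\min\{1,P(t)/(\mu L)\}$. If $n=n(t)\ge1$, then $n\in\N$, and \eqref{ahead} and \eqref{schur} give
\begin{equation}\label{pointwise}
\frac{Kn}L+\EE[c(X(t+L))\mid\F_t]\ge\frac{Kn}L+\min_y\EE\,c(y+\theta A_n-Z).
\end{equation}
Since $\theta Z\preceq Z$ and $c$ is positively homogeneous, the right side is at least $\theta\Phi$. If $n(t)=0$, then $\theta=0$, so the left side is again at least $\theta\Phi$. Now average over $t$, using $\int_0^Tn(t)\,dt\le LN(T)$ and Lemma~\ref{l:pipe}. This yields $J\ge\Phi\,(1-J/(\mu L))$, which is the assertion.
\end{proof}

\subsection{Analysis of nominal ordering policies}
To each pair $(n,y)$ we associate a policy $\pi(n,y)$, with $Q$ as in \eqref{Fdef}.

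In case (C), whenever $Y\le y$, the policy orders the smallest number of separate lots of size $Q$ that raises $Y$ above $y$. For Brownian demand this is the nominal $(s,S)$ rule with $S-s=Q$ applied to the position, except that a poor delivery can also trigger a lot.

In case (P), the policy orders only at the times $t_k=\delta\lceil kL/(n\delta)\rceil$, $k\ge0$. With $Y_k^-$ denoting the position just before the decision at $t_k$, it orders
\begin{equation}\label{damped}
q_k=(Q-\beta e_k)^+,\qquad e_k=Y_k^-+Q-y+\mu\Big(t_k-\frac{kL}n\Big),\qquad\beta=\frac1{2\kappa\sqrt n}.
\end{equation}
Orders of size zero are omitted. For $n=L/\delta$ this is the \emph{linear inflation rule} $q_k=\beta(S-Y_k^-)^+$ with factor $\beta$ and level $S=y-Q+Q/\beta$.

\begin{prop}\label{p:cont}
Assume Condition \ref{c:yield} and case (C). If $F=F(n,y)$ and $\Lambda=\mu L/F\ge12\kappa$, then $J(\pi(n,y))\le F\,(1+60\kappa^4/\Lambda)$.
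\end{prop}

\begin{proof}
We first control the jumps of the demand, by an estimate of the kind found in \citet{MR}. Put
\[
\alpha=4F,\qquad \mu_\alpha=\int_{(\alpha,\infty)}u\,\Pi(du),\qquad j_\alpha=\int_{(0,\alpha]}u^2\,\Pi(du).
\]
Write $\EE e^{i\vartheta Z}=e^{-L\omega(\vartheta)}$ with $\omega$ continuous and $\omega(0)=0$. For $0\le\vartheta\le1/\alpha$, \eqref{small-lots} gives $|1-\EE e^{i\vartheta Z}|\le\frac12$, so $L|\omega(\vartheta)|\le\log2$. Hence
\[
\operatorname{Re}\omega+\operatorname{Im}\omega=\frac{\sigma_0^2\vartheta^2}2+\int(1-\cos\vartheta u+\vartheta u-\sin\vartheta u)\,\Pi(du)\le\frac{\sqrt2\log2}L\le\frac1L .
\]
We have $1-\cos v+v-\sin v\ge\frac13\min(v,v^2)$ for $v\ge0$. Taking $\vartheta=1/\alpha$ gives
\begin{equation}\label{jumps}
(\sigma_0^2+j_\alpha)L\le48F^2,\qquad \mu_\alpha\le12F/L\le\mu/2 .
\end{equation}

Next consider $W=Y-y$, which is positive after ordering. It satisfies
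\[
W(t)=W(0-)+QN(t)+\Xi(t)-D(t),\qquad \Xi(t)=Q\sum_{\tau_k+L\le t}(U_k-1).
\]
Since $U\ge0$, we have $QN(t)\le|W(0-)|+Q+\sup_{s\le t}D(s)+QN(t-L)$. By induction $N(t)$ is integrable, so $\EE\,\Xi(t)=0$ and
\begin{equation}\label{flow}
Q\,\EE N(t)=\mu t+\EE W(t)-W(0-).
\end{equation}

Fix $r\ge Q$ and let $f(w)=\frac12((w-r)^+)^2$. Orders do not change $f(W)$. Each delivery increases its conditional mean by at most $\rho^2Q^2/2$. The generator of $-D$ applied to $f$ is
\[
-\mu f'(w)+\frac{\sigma_0^2}2I_{\{w>r\}}+\int\big(f(w-u)-f(w)+uf'(w)\big)\,\Pi(du),
\]
and the integrand is at most $\min(u^2/2,\,uf'(w))$. It\^o's formula, localization and \eqref{jumps} give
\begin{multline*}
2\EE f(W(t))+\mu\int_0^t\EE(W(s)-r)^+ds\\
\le2f(W(0-))+\sigma_0^2\int_0^t\PP(W(s)>r)\,ds+j_\alpha t+\rho^2Q^2\,\EE N(t).
\end{multline*}
Together with \eqref{flow} and $\EE W\le r+(2\EE f(W))^{1/2}$, this shows that $\EE W(t)=O(\sqrt t)$. Therefore $\EE N(t)/t\to\mu/Q=n/L$, and
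\begin{equation}\label{overshoot}
\mu\av{(W-r)^+}\le\sigma_0^2\av{I_{\{W>r\}}}+j_\alpha+\rho^2Q\mu .
\end{equation}
With $r=Q$, we obtain $\av W\le\kappa Q+48F/\Lambda$.

Finally, condition on $\F_t$ and let $m=n(t)$. The sum in \eqref{ahead} is $\preceq A_n$ if $m\le n$. If $m>n$, it is $\preceq(m/n)A_n$ by \eqref{schur}. Since $m/n=P(t)/(\mu L)$ and $\EE|A_n|\le2F$,
\[
\EE[c(X(t+L))\mid\F_t]\le\EE\,c(y+A_n-Z)+\kappa W(t)+\frac{2\kappa}\Lambda(P(t)-\mu L)^+ .
\]
As $\av P\le\mu L$, the cost $J$ is finite. Lemma~\ref{l:pipe} and \eqref{small-lots} now give
\[
J\le F+\frac{42\kappa^4F}\Lambda+\frac{2\kappa}\Lambda J .
\]
The assertion follows because $2\kappa/\Lambda\le1/6$.
\end{proof}

\begin{prop}\label{p:per}
Assume Condition \ref{c:yield} and case (P). With $F=F(n,y)$ and $\Lambda=\mu L/F$, we have $J(\pi(n,y))\le F\,(1+150\kappa^4/\sqrt\Lambda)$.
\end{prop}

\begin{proof}
Take $\delta=1$. Then $Q\ge\mu$ and $\sigma^2L/n\le\kappa Q^2$. Attach a yield $U_k$ to each time $t_k$, set $q_k=0$ for $k<0$, and put $d_k=q_k-Q=\max(-\beta e_k,-Q)$ for $k\ge0$. Since $t_{k+n}=t_k+L$,
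\[
e_{k+1}=e_k+d_k+(U_{k+1-n}-1)q_{k+1-n}-\big(D(t_{k+1})-D(t_k)-\mu(t_{k+1}-t_k)\big).
\]
Given $\F_{t_k}$, the last two terms are independent and centered. Also $e_kd_k=-|e_kd_k|$, $d_k^2\le\beta|e_kd_k|$ and $q_k^2\le2Q^2+2d_k^2$. Squaring and summing therefore gives
\[
(2-\beta-2\rho^2\beta)\sum_{j<k}\EE|e_jd_j|\le e_0^2+2\rho^2Q^2k+\sigma^2t_k .
\]
The factor on the left is at least one. Writing $\av\cdot_{\rm i}$ for the upper limit of averages of expectations over the index $k$, we conclude that
\begin{equation}\label{ed}
\av{|ed|}_{\rm i}\le3\kappa Q^2,\qquad \av{d^2}_{\rm i}\le3\kappa\beta Q^2,\qquad \av{|e|}_{\rm i}\le Q\sqrt{3\kappa/\beta}+3\kappa Q .
\end{equation}
The last bound uses $|d_k|\ge\min(\beta|e_k|,Q)$.

For an integer $t\in[t_k,t_{k+1})$ with $k\ge n$, the outstanding orders have indices $k-n+1,\dots,k$, and
\[
Y(t)=y+e_k+d_k-\mu(t-kL/n)-\big(D(t)-D(t_k)-\mu(t-t_k)\big).
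\]
Here $0\le t-kL/n<L/n$ and $|e_k+d_k|\le|e_k|$. By \eqref{ahead},
\[
\EE c(X(t+L))\le\EE\,c(y+A_n-Z)+\kappa\bigg[\EE|e_k|+Q+\sqrt\kappa\,Q+\rho\Big(\sum_{j=k-n+1}^k\EE d_j^2\Big)^{1/2}\bigg].
\]
The gaps $t_{k+1}-t_k$ are at most $2L/n$, so time averages are at most twice index averages. Inserting \eqref{ed} and the value of $\beta$ gives $J\le F+14\kappa^2Qn^{1/4}$. Finally, $Qn^{1/4}=\mu Ln^{-3/4}\le(6\kappa)^{3/2}F/\sqrt\Lambda$ by \eqref{small-lots}.
\end{proof}

The three propositions combine into the first main result.

\begin{thm}\label{explicit}
Assume Conditions \ref{c:yield} and \ref{c:demand}. Let $(n,y)$ minimize $F$, and suppose that $\Lambda=\mu L/\Phi\ge12\kappa$. Then
\[
\frac\Phi{1+1/\Lambda}\le J^*\le J(\pi(n,y))\le
\begin{cases}\Phi\,(1+60\kappa^4/\Lambda)&\text{in case (C)},\\ \Phi\,(1+150\kappa^4/\sqrt\Lambda)&\text{in case (P)}.\end{cases}
\]
\end{thm}

In case (C) the bound is uniform over all demand laws allowed by Condition~\ref{c:demand}, including those with infinite variance.

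\section{The Block Problem}\label{s:block}
We now turn to models in which $\Lambda$ is not large. Call a model \emph{normalized} if $\mu=1$ and $L,K,\sigma^2\le1$. Then $\delta\le1$ and $\EE D(t)^2\le t^2+t$. Models are normalized throughout this section and the next. The letter $C$ denotes absolute constants, and $\poly(\cdot)$ denotes polynomials with absolute coefficients.

By an \emph{operation} we mean an arithmetic operation, a comparison, a root, an integer part, or an evaluation of the loss function
\begin{equation}\label{loss}
\ell(y,q,n,t)=\EE\,\big|y+q(U_1+\dots+U_n)-D(t)\big| .
\end{equation}
The numbers $\kappa,\mu,\sigma,\delta,L,K,h,b$ are given. Since $c(x)$ is a linear combination of $x$ and $|x|$, each value of $F$ takes a bounded number of operations.

It is convenient to treat the lead time as a delay in information. Define
\[
V(t)=x_0+\sum_{\tau_k\le t}U_kq_k-D(t),\qquad G(x)=\EE\,c(x-D(L)).
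\]
Then $\EE c(X(t+L))=\EE G(V(t))$. Thus $V$ is an inventory with immediate delivery and running cost $G$, whose yields are reported with delay $L$. The function $G$ is $\kappa$-Lipschitz, and
\begin{equation}\label{Gbounds}
G(x)\ge|x|-1,\qquad G(x)\ge hx^+-\kappa .
\end{equation}

Let $\psi(x)=\frac h2(x^+)^2$, which approximates the cost of holding a stock $x$ until it is used up. For $M\ge1$, let $\psi_M$ equal $\psi$ on $(-\infty,M]$ and continue linearly with slope $hM$. A \emph{block policy} starts from $V(0)=y$ with nothing on order and places orders during $(0,H]$, where $H\in\TT$. Its cost and the optimal block cost are
\[
I(y,\pi)=\EE\left[KN(H)+\int_0^HG(V(t))\,dt+\psi_M(V(H))\right],\qquad I^*=\inf_{|y|\le B}\,\inf_\pi I(y,\pi).
\]
The terminal term charges each block for the future holding cost that it causes, in the spirit of the marginal cost accounting of \citet{LPRS} and the auxiliary function of \citet{HSZ}.

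\begin{prop}\label{p:finite}
Let $B\ge1$ and $H_0\ge B^2$ be integers. With $\exp(\poly(\kappa H_0))$ operations one can find $H\in\TT\cap[H_0,H_0+1]$, a number $\Gamma\ge1$, a level $y^\circ\in[-B,B]$ and a block policy $\pi^\circ$ with the following properties. The policy orders at most $\Gamma$ in total, and $I(y^\circ,\pi^\circ)\le I^*+7$ for $M=B+\kappa\Gamma$.
\end{prop}

\begin{proof}
We choose integers $\Gamma$, $1/\eta_1$, $1/\Delta_0$ and $1/\eta_2$, in this order, large enough for the inequalities below. Each can be taken to be $\poly(\kappa H_0)$. Let $\Delta=\Delta_0$ in case (C) and $\Delta=\delta\lceil\Delta_0/\delta\rceil$ in case (P). Put $n_H=\lceil H_0/\Delta\rceil$, $H=n_H\Delta$ and $m=\lceil L/\Delta\rceil$.

A \emph{grid policy} places at most one order at each of the times $\Delta,2\Delta,\dots,H$. Its order sizes lie in $\eta_1\mathbb Z$ and total at most $\Gamma$, and it uses a yield no earlier than $m$ steps after the order. Grid policies are admissible because $m\Delta\ge L$.

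We first show that any pair $(y,\pi)$ can be replaced by a grid policy, with initial level in $\eta_1\mathbb Z\cap[-B,B]$, at an extra cost of at most $3$. Never ordering costs at most $C\kappa H^2$, so we may assume $I(y,\pi)\le C\kappa H^2$. Since $x\le1+\psi_M(x)$, the expected total order $\EE V(H)-y+H$ is then at most $C\kappa H^2$.

\emph{Volume.} Cancel the first order that takes the total above $\Gamma$, together with all later orders. This occurs with probability at most $C\kappa H^2/\Gamma$. It lowers $V$, so only the backorder part of the cost can increase. That part is at most $\kappa\int_0^H(B+|D(t)|+2)\,dt$, whose $L^2$ norm is at most $C\kappa H^2$. By the Cauchy--Schwarz inequality, the cost increases by at most $C\kappa^{3/2}H^3\Gamma^{-1/2}\le1$.

\emph{Sizes.} Round $y$ toward zero, and round the cumulative nominal orders down, to multiples of $\eta_1$. The new policy follows a copy of the old one, using the same yields and simulating those of orders that are rounded to zero. The new sizes $q_k'$ satisfy $|q_k'-q_k|\le\eta_1$ and $\sum|q_k'-q_k|\le2\Gamma$. Hence $V(t)$ changes by at most $2\eta_1$, plus the term $\sum_{\tau_k\le t}(U_k-1)(q_k'-q_k)$. This is a sum of martingale differences with variance at most $2\kappa\eta_1\Gamma$. The cost therefore increases by at most
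\[
\kappa(H+M)\big(2\eta_1+\sqrt{2\kappa\eta_1\Gamma}\big)\le1 .
\]
At most $n_1=\Gamma/\eta_1$ orders remain, and we renumber them.

\emph{Times.} If $\Delta=\delta$, we already have a grid policy. Otherwise $\Delta\le2\Delta_0$, and we move the $k$th order to step $i_k=\lceil\tau_k/\Delta\rceil+2k$, dropping it if $i_k>n_H$. These steps are distinct. To decide whether the $k$th order is due at step $i$, it suffices to follow the previous policy until time $\min\{\tau_k,(i-2k)\Delta\}$. This requires the yield of an order $j<k$ only if $\tau_j+L\le(i-2k)\Delta$, and in that case
\[
i_j+m\le(\tau_j+L)/\Delta+2j+2\le i .
\]
So the result is a grid policy. Each order is delayed by at most $3n_1\Delta$, and $V(H)$ does not increase. The cost increases by at most $3\kappa^2n_1\Delta\Gamma\le1$.

Next we make the randomness finite. Clip the demand of each step to $[-1/\eta_2,1/\eta_2]$. Round the clipped demands and the yields to neighboring points of $\eta_2\mathbb Z$, using independent randomization that preserves the mean. Let $V_i^\flat$ be the level at step $i$ computed from the rounded variables. Then $\EE|V(i\Delta)-V_i^\flat|\le\eta_2(2n_H+\Gamma)$. Consider
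\[
I^\flat=\EE\bigg[KN(H)+\Delta\sum_{i<n_H}G(V_i^\flat)+\psi_M(V^\flat_{n_H})\bigg].
\]
Replacing the integral in $I$ by a sum causes no error if $\Delta=\delta$, and an error of at most $\kappa H(\Delta+\sqrt\Delta)\le1$ otherwise. Rounding causes an error of at most $\kappa(H+M)\eta_2(2n_H+\Gamma)\le1$. Thus $|I-I^\flat|\le2$ for every grid policy.

Given the rounded observations, all other observed data are independent of the rounded variables not yet seen. Hence backward induction over the rounded histories minimizes $I^\flat$ among all grid policies. There are $\exp(\poly(\kappa H_0))$ such histories. The transition probabilities are expectations of piecewise linear functions of a single demand increment or yield, so they are obtained from \eqref{loss}, as are the values of $G$. Let $(y^\circ,\pi^\circ)$ minimize $I^\flat$. Then $I(y^\circ,\pi^\circ)\le I^*+3+2+2$.
\end{proof}

\section{Restoring the Initial Level}\label{s:steer}
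To repeat a block policy we must return to its initial level, although neither the demand nor the supply can be predicted. The next lemma does this. It is important that the coefficient of $\psi$ in its bound is exactly one.

\begin{lem}\label{l:steer}
Let $B\ge1$, $|y|\le B$ and $0<\eta\le1$. There is an ordering rule which, started at level $x$ with nothing on order, stops at a finite time in $\TT$ with nothing on order and with $X\in[y,y+\eta]$. Its expected total cost is at most
\[
\psi(x)+\poly(\kappa B/\eta)(1+|x|).
\]
Moreover, $J^*\le\poly(\kappa)$.
\end{lem}

\begin{proof}
The rule works in rounds of a fixed length $s\in\TT\cap[1,2]$ and stops when a round ends in $[y,y+\eta]$. It orders only at the start of a round, so every order arrives within its round. Note that $\EE D(t)^2\le6$ and $\EE|D(t)|\le3$ for $t\le s$. Put
\[
x_1=-B-12,\qquad\lambda=100\kappa^2(B+1),\qquad f(x)=\psi(x)+\lambda|x-x_1| .
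\]
For a round that starts at $x$ and ends at $x'$, let $d(x)$ be the expected cost of the round plus $\EE f(x')-f(x)$.

If $x\ge x_1+6$, order nothing. Then $\EE\psi(x')\le\psi(x)-hsx^++3\kappa$, and the expected cost of the round is at most $hsx^++2\kappa(B+15)$. Since $(u-z)^+\le u^2/(4z)$ for $z>0$, we also have $\EE|x'-x_1|\le x-x_1-\frac12$. Hence $d(x)\le-1$.

If $z=x_1-x\ge12\kappa$, order $z/\kappa$. Then $x+Uz/\kappa\le x_1$, so $\EE|x'-x_1|\le z-z/\kappa+3$ and $\EE\psi(x')\le3\kappa$. The expected cost of the round is at most $1+2\kappa(z+B+15)$. As $\lambda(z/\kappa-3)\ge50\kappa z+3\lambda$, again $d(x)\le-1$.

Otherwise, call the round a \emph{trial} and order an amount uniformly distributed on $(0,\bar q)$, where $\bar q=4B+36+24\kappa$. Then $d(x)\le\poly(\kappa B)$. The event $\{U\ge\frac12,\ |D(s)|\le5\}$ has probability at least $3/(8\kappa)$. On this event, the order sizes that give $x'\in[y,y+\eta]$ form a subinterval of $(0,\bar q]$ of length at least $\eta/\kappa$. Each trial therefore succeeds with conditional probability at least $\eta/(3\kappa^2\bar q)$.

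The expected number of trials is thus at most $3\kappa^2\bar q/\eta$. Summing the bounds on $d$ over the rounds, and using $f\ge0$, shows that the expected number of rounds is finite and that the expected cost is at most $f(x)+\poly(\kappa B/\eta)$. For the last assertion, take $B=1$ and never stop. Then $d\le\poly(\kappa)$ in every round.
\end{proof}

\section{Near-Optimality}\label{s:opt}
We first show that the block problem bounds the cost of every policy from below, and then that repeating its solution nearly attains the bound.

\begin{prop}\label{p:blocklower}
In a normalized model, suppose that $p:=(J^*+2)/B\le1$. Then for all positive $H\in\TT$ and all $M\ge1$,
\[
(1-p)I^*\le HJ^*+\kappa B^2+p\kappa H .
\]
\end{prop}

\begin{proof}
Fix a policy with $J\le J^*+1$. Let $\mathcal G_t$ be generated by $\F_t$ and the yields of all orders placed by time $t$, delivered or not. Define
\[
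R(t)=\EE\left[K(N(t+H)-N(t))+\int_t^{t+H}G(V(s))\,ds+\psi_M(V(t+H))\,\Big|\,\mathcal G_t\right]-\psi_M(V(t)).
\]
Given $\mathcal G_t$, the orders placed in $(t,t+H]$ form a block policy started at $V(t)$. Hence $R(t)\ge I^*-\kappa B^2$ when $|V(t)|\le B$.

For arbitrary $V(t)$, note that orders can only increase $\psi_M(V)$, and that $\psi_M$ is convex and Lipschitz. It\^o's formula in case (C), and Jensen's inequality in case (P), show that $\psi_M(V(t))+\int_0^t\psi_M'(V(s))\,ds$ is a $\mathcal G_t$-submartingale on $\TT$. By \eqref{Gbounds}, $\psi_M'\le G+\kappa$, so $R(t)\ge-\kappa H$ always. Also by \eqref{Gbounds}, $\av{I_{\{|V|>B\}}}\le(J+1)/B\le p$. Consequently,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\EE R(t)\,dt\ge(1-p)I^*-\kappa B^2-p\kappa H .
\]

On the other hand, the terms involving $\psi_M$ telescope, and
\[
\int_0^T\EE R(t)\,dt\le H\,\EE\left[KN(T+H)+\int_0^{T+H}G(V(s))\,ds\right]+\kappa M\int_T^{T+H}\EE|V(s)|\,ds .
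\]
Since $\av{|V|}<\infty$, the last integral is bounded along some sequence $T\to\infty$. The lower limit above is therefore at most $HJ$. Let $J\downarrow J^*$.
\end{proof}

\begin{prop}\label{p:additive}
In a normalized model, for $0<\e<1$, a policy with $J\le J^*+3\e$ can be found with $\exp(\poly(\kappa/\e))$ operations.
\end{prop}

\begin{proof}
By Lemma~\ref{l:steer}, there is $\bar J=\poly(\kappa)$ with $\bar J\ge\max(J^*,\kappa)$. Let $B=\lceil8\bar J^2/\e\rceil$ and $\eta=\e/\kappa$, and apply Proposition~\ref{p:finite} with an integer $H_0\ge B^2$ to be chosen below. In Proposition~\ref{p:blocklower} we have $p\le\e/(4\bar J)$, so
\begin{equation}\label{Icirc}
I^\circ:=I(y^\circ,\pi^\circ)\le H(J^*+\e)+2\kappa B^2+7\le C\bar JH .
\end{equation}

We need two facts about the terminal level $V(H)$ under $(y^\circ,\pi^\circ)$. First, $V(H)\le M-D(H)$ and $\EE(D(H)^-)^2\le1$. The latter is trivial in case (P). In case (C) it follows from $\EE e^{-D(H)}\le e^{-H+\sigma^2H/2}\le1$. Hence
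\begin{equation}\label{huber}
\EE\psi(V(H))\le\EE\psi_M(V(H))+\kappa/2 .
\end{equation}
Second,
\begin{equation}\label{terminal}
\EE|V(H)|\le C\bar J\sqrt H .
\end{equation}
For the positive part this follows from \eqref{Icirc} and \eqref{huber}. For the negative part, average the inequality $V(H)^-\le V(t)^-+|D(H)-D(t)|$ over $t\in[H-\sqrt H,H]$, and use \eqref{Gbounds} and \eqref{Icirc}.

The policy begins by bringing $X$ into $[y^\circ,y^\circ+\eta]$ with the rule of Lemma~\ref{l:steer}. It then repeats the following cycle. Apply $\pi^\circ$ for time $H$ as if the level were $y^\circ$, wait for time $L$, and use Lemma~\ref{l:steer} to return to $[y^\circ,y^\circ+\eta]$.

The inventory cost during the first $L$ time units of a cycle is at most $\kappa(B+3)$ in expectation. The remaining costs up to time $H+L$ exceed the fixed and running costs in $I^\circ$ by at most $\kappa\eta H$. At time $H+L$ nothing is on order, and $X$ differs from $V(H)$ by an independent variable whose second moment is at most $C$. Lemma~\ref{l:steer} and \eqref{huber} therefore bound the conditional expected cost of the cycle by
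\[
I^\circ+\e H+\poly(\kappa/\e)\,(1+\EE|V(H)|).
\]
At most $1+T/H$ cycles begin by time $T$. By \eqref{Icirc} and \eqref{terminal},
\[
J\le J^*+2\e+\poly(\kappa/\e)/\sqrt H ,
\]
where the polynomial does not depend on $H_0$. A choice $H_0=\poly(\kappa/\e)$ completes the proof.
\end{proof}

We return to general models. Define the scale
\[
a=\mu L+\sigma^2/\mu+\sqrt{K\mu}.
\]
Measuring quantity in units of $a$, time in units of $a/\mu$ and cost in units of $a^2/\mu$ normalizes the model and divides every average cost by $a$. The next lemma converts the additive error into a relative one.

\begin{lem}\label{l:scale}
Assume Conditions \ref{c:yield}--\ref{c:lumpy}. Then $a\le C\kappa^2(1+\mu L/\Phi)J^*$.
\end{lem}

\begin{proof}
Fix a policy with finite cost $J$. Proposition~\ref{p:lower} gives $\mu L\le(1+\mu L/\Phi)J$. Set $\sigma_0=0$ in case (P). In both cases the conditions imply
\begin{equation}\label{asplit}
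a\le2\kappa(\mu L+\sqrt{K\mu})+\sigma_0^2/\mu .
\end{equation}

Deliveries are nonnegative, so $(D(t+s)-D(t))^-\le X(t+s)^++X(t)^-$. Averaging over $t$ gives $J\ge\EE D(s)^-$. In case (C), take $s=\sigma_0^2/\mu^2$ and remove the compensated jumps by Jensen's inequality. With $\zeta$ standard normal, this gives
\[
J\ge(\sigma_0^2/\mu)\,\EE(1+\zeta)^-\ge\sigma_0^2/(13\mu).
\]

Now suppose $K>0$, and choose $s\in\TT$ with $16a\le\mu s\le17a$. Then $\sigma\sqrt s\le\mu s/4$. If nothing is delivered in $(t,t+s]$, then $D(t+s)-D(t)\le X(t)^++X(t+s)^-$. The time-averaged probability of a delivery in this interval is at most $sJ/K$. Hence
\[
J\ge\mu s\,(1-sJ/K)-\mu s/4 .
\]
It follows that either $J\ge4a$ or $K\mu\le34aJ$, and the latter also holds when $K=0$. Inserting these bounds in \eqref{asplit} and solving for $a$ proves the lemma.
\end{proof}

\begin{lem}\label{l:search}
Assume Conditions \ref{c:yield} and \ref{c:demand}, and let $0<\e<1$. A pair with $F(n,y)\le(1+5\e)\Phi$ can be found with $\poly(\kappa/\e)$ operations.
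\end{lem}

\begin{proof}
The function $Kn/L+\mu L/\sqrt n$ is unimodal in $n$, so its minimizer $n_0\in\N$ is found in closed form. Let $\Theta$ be its minimum plus $\EE|Z|$. Lemma~\ref{l:basic} gives $\Theta\le7\kappa\Phi$, and $\Phi\le F(n_0,0)\le\kappa^2\Theta$. By Lemma~\ref{l:basic} again, a minimizer of $F$ satisfies
\[
|y|\le\kappa^2\Theta,\qquad n\ge n_-:=\big(\mu L/(6\kappa^3\Theta)\big)^2 .
\]
If $n$ exceeds $n_+:=\lceil(7\kappa^3\mu L/(\e\Theta))^2\rceil$, replacing it by $n_+$ increases $F$ by at most $\kappa\EE|A_{n_+}|\le\e\Phi$. Rounding $y$ to a grid of mesh $\e\Theta/(7\kappa^2)$ adds at most another $\e\Phi$. Finally, $F(n',y)\le(n'/n)F(n,y)$ for $n'\ge n$, so $n$ may be rounded up by a factor of at most $1+\e$. Since $n_+/\max(1,n_-)\le\poly(\kappa/\e)$, it suffices to compare $\poly(\kappa/\e)$ pairs.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
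There are an absolute constant $C$ and an algorithm with the following property. For every $\e\in(0,1)$ and every model satisfying Conditions \ref{c:yield}--\ref{c:lumpy}, the algorithm uses at most $\exp((\kappa/\e)^C)$ operations and returns an admissible policy $\pi$ with
\[
J(\pi)\le(1+\e)J^* .
\]
In particular, for given $\kappa$ and $\e$, the bound on the number of operations does not depend on the lead time, the fixed cost, the demand rate or the review period.
\end{thm}

\begin{proof}
Find $(n,y)$ by Lemma~\ref{l:search}, and put $\Lambda_0=(150\kappa^4/\e)^2$. If $\mu L/F(n,y)\ge\Lambda_0$, return $\pi(n,y)$. By Propositions \ref{p:cont}, \ref{p:per} and \ref{p:lower}, its cost is at most
\[
(1+\e)(1+5\e)\Phi\le(1+\e)(1+5\e)(1+1/\Lambda_0)J^* .
\]
Otherwise $\mu L/\Phi\le6\Lambda_0$, and Lemma~\ref{l:scale} gives $a\le C\kappa^2\Lambda_0J^*$. Normalize the model and apply Proposition~\ref{p:additive} with accuracy $\e/(3C\kappa^2\Lambda_0)$. In the original units, the resulting policy costs at most $J^*+\e J^*$. Replacing $\e$ throughout by a fixed fraction of itself completes the proof.
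\end{proof}

\begin{rem}
Operations are counted over the real numbers. An evaluation of \eqref{loss} does not require an $n$-fold convolution. Indeed,
\[
\EE|S|=\frac2\pi\int_0^\infty\big(1-\operatorname{Re}\EE e^{i\vartheta S}\big)\,\vartheta^{-2}\,d\vartheta ,
\]
and in \eqref{loss} the parameters $n$ and $t$ enter the characteristic function only as exponents. The policy returned is either $\pi(n,y)$ or a finite table combined with the rule of Lemma~\ref{l:steer}.
\end{rem}

\section{Examples}\label{s:ex}
We now fix all the data except $L$ and let $L\to\infty$. Constants may depend on the fixed data. Throughout, Conditions \ref{c:yield} and \ref{c:demand} hold, $\sigma>0$, and the demand has a finite third moment.

Let $\zeta$ be standard normal and put $g(y,s)=\EE c(y+s\zeta)$. Let $z_*$ minimize $g(\cdot,1)$, and put $\gamma=g(z_*,1)$. Then $g$ is $\kappa$-Lipschitz in each variable, and $\partial_y^2g\le\kappa/s$. Hence
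\begin{equation}\label{gauss}
\gamma s\le g(z_*s+w,s)\le\gamma s+\kappa\min(|w|,w^2/s).
\end{equation}
We use the mean central limit theorem in the form given by \citet{Gold}. If $\xi_i$ are independent and centered with total variance $s^2$, and $f$ is $1$-Lipschitz, then
\begin{equation}\label{clt}
\Big|\EE f\Big(\sum_i\xi_i\Big)-\EE f(s\zeta)\Big|\le s^{-2}\sum_i\EE|\xi_i|^3 .
\end{equation}
Thus replacing $Z$ by a normal variable changes an expected cost by $O(1)$. Replacing $\sum q_i(U_i-1)$ by a normal variable changes it by at most $\kappa^2\max_iq_i$.

\subsection{Brownian and L\'evy inventory models}
Drifted Brownian motion is the first example of \citet{HSZ}. The next theorem shows that their policy, applied to the position, is again optimal in the limit, provided that the lots shrink as the lead time grows. Define
\[
s(Q)=\sqrt{L(\sigma^2+\rho^2\mu Q)},\qquad q_*=\frac1\rho\sqrt{\frac{2\sigma K}\gamma},\qquad n_L=\big\lceil\mu L^{5/4}/q_*\big\rceil .
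\]
Let $\pi_L=\pi(n_L,z_*s(Q_L))$, where $Q_L=\mu L/n_L\sim q_*L^{-1/4}$.

\begin{thm}\label{t:brown}
In case (C), both $J^*$ and $J(\pi_L)$ are equal to
\begin{equation}\label{expansion}
\gamma\sigma L^{1/2}+\rho\mu\sqrt{\frac{2\gamma K}\sigma}\,L^{1/4}-\frac{K\rho^2\mu^2}{4\sigma^2}
\end{equation}
up to an error $O(1)$. If the demand is Brownian, the error is $O(L^{-1/4})$.
\end{thm}

\begin{proof}
Let $\varphi(Q)=K\mu/Q+\gamma s(Q)$ and $\varphi_*=\min_{Q>0}\varphi(Q)$. The inequality $\varphi(Q)\le\varphi(Q_L)$ forces $u=QL^{1/4}$ into a fixed compact subset of $(0,\infty)$. On that set,
\[
\varphi(Q)=\gamma\sigma L^{1/2}+\Big(\frac{K\mu}u+\frac{\gamma\rho^2\mu u}{2\sigma}\Big)L^{1/4}-\frac{\gamma\rho^4\mu^2u^2}{8\sigma^3}+O(L^{-1/4}).
\]
The expression in parentheses has a nondegenerate minimum at $u=q_*$. Hence both $\varphi_*$ and $\varphi(Q_L)$ equal \eqref{expansion} up to $O(L^{-1/4})$.

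By \eqref{clt}, $F(n,y)=K\mu/Q+g(y,s(Q))+O(1+Q)$. The pair that defines $\pi_L$ therefore has $F=\varphi_*+O(1)$. In particular $\Phi=O(\sqrt L)$, so a minimizer of $F$ has $Q=O(1)$ by \eqref{small-lots}. Thus $\Phi=\varphi_*+O(1)$. Propositions \ref{p:lower} and \ref{p:cont} give the first assertion.

Now let the demand be Brownian, so that $Z$ is exactly normal. For the lower bound, we claim that the left side of \eqref{pointwise} is at least
\begin{equation}\label{refined}
\varphi_*-O\big((1-\theta)L^{1/4}+L^{-1/4}\big).
\end{equation}
It is always at least $\gamma\sigma\sqrt L$, which proves the claim for $\theta<\frac12$. For $\theta\ge\frac12$, put $q=\theta\mu L/n$ and fix a large constant $C_1$. If $q\le C_1L^{-1/4}$, then \eqref{clt} and the concavity of $s(\cdot)$ bound the right side of \eqref{pointwise} below by
\[
\theta K\mu/q+\gamma s(\theta q)-\kappa^2q\ge\theta\varphi(q)+(1-\theta)\gamma\sigma\sqrt L-\kappa^2q .
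\]
If $q>C_1L^{-1/4}$, increase $n$ until $qL^{1/4}\in[C_1/2,C_1]$. This can only lower the expectation on the right of \eqref{pointwise}. That expectation remains at least $\gamma s(C_1L^{-1/4}/4)-o(1)$, which exceeds $\varphi_*$ when $C_1$ is large. This proves \eqref{refined}. For policies with $J\le J^*+1$, Lemma~\ref{l:pipe} gives $\av{1-\theta}=O(L^{-1/2})$. Averaging yields $J^*\ge\varphi_*-O(L^{-1/4})$.

Under $\pi_L$, the conditional variance of $X(t+L)$ is $s_t^2=\sigma^2L+\rho^2Q_LP(t)$. Lemma~\ref{l:pipe} gives $\av{|s_t-s(Q_L)|}=O(Q_L)$. With $W$ as in the proof of Proposition~\ref{p:cont}, \eqref{clt} and \eqref{gauss} give
\[
J(\pi_L)\le\varphi(Q_L)+\kappa\,\big\langle\min\big(W,W^2/(\sigma\sqrt L)\big)\big\rangle+O(Q_L).
\]
We know that $\av W=O(1)$. For $r=L^{1/4}$, Markov's inequality and \eqref{overshoot} give $\av{(W-r)^+}=O(L^{-1/4})$. The minimum above is at most $2rW/(\sigma\sqrt L)+2(W-r)^+$, so its average is $O(L^{-1/4})$.
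\end{proof}

\subsection{Linear inflation rules}
Consider case (P) with $\delta=1$, and put $s_0=\sqrt{(\sigma^2+\rho^2\mu^2)L}$. In our units, the customary practice of dividing the shortfall by the mean yield is the linear inflation rule with factor $\beta=1$. The next theorem shows that the factor must instead tend to zero.

\begin{thm}\label{t:lir}
\begin{itemize}
\item[(a)] $J^*=\gamma s_0+O(1)$. The linear inflation rule $\pi(L,z_*s_0)$, whose factor is $1/(2\kappa\sqrt L)$, has cost $J^*+O(1)$.
\item[(b)] Fix $\beta>0$, and let $J_\beta$ be the infimum over $S$ of the cost of the rule $q_k=\beta(S-Y_k^-)^+$. Then $\liminf_{L\to\infty}J_\beta/J^*>1$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Since $A_L\preceq A_n$ for $n\le L$, \eqref{clt} gives $\Phi=\gamma s_0+O(1)$. By Proposition~\ref{p:lower}, $J^*\ge\gamma s_0-O(1)$.

The rule $\pi(L,z_*s_0)$ has $J=O(\sqrt L)$ by Proposition~\ref{p:per}. We use the notation of that proof, in which now $t_k=k$ and $Q=\mu$. For $k\ge L$, let $\Sigma_k=\sum_jd_j^2$, where $j$ runs over the last $L$ reviews. By \eqref{ed}, $\av\Sigma=O(\sqrt L)$. Given $\F_k$, the level $X(k+L)$ has mean $z_*s_0+e_k+d_k$ and variance
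\[
s_k^2=\sigma^2L+\rho^2\sum_jq_j^2=s_0^2+\rho^2\big(2\mu(P(k)-\mu L)+\Sigma_k\big).
\]
Lemma~\ref{l:pipe} therefore gives $\av{|s_k-s_0|}=O(1)$.

We have $q_j^3\le4\mu^3+4d_j^2q_j$ and $q_j\le s_k/\rho$. Applying \eqref{clt} to the yields and demands together thus gives an error $O(1+\Sigma_k/\sqrt L)$, whose average is $O(1)$. Finally, $|d_k|\ge\min(\beta|e_k|,\mu)$ implies $\min(|e_k|,e_k^2/s_0)=O(|e_kd_k|)$. By \eqref{gauss} and \eqref{ed}, $J\le K+\gamma s_0+O(1)$.

(b) It suffices to consider levels $S$ for which $J\le2\gamma s_0$. The estimates below are uniform in such $S$. Each order has the form $\beta(v+\xi)^+$, where $\xi$ is the latest demand and $v$ is independent of $\xi$. As $\xi$ is nondegenerate, there is $\eta\in(0,\mu)$, depending only on $\beta$ and the demand law, such that $|q_k-\mu|\ge\eta$ has conditional probability at least $\eta$ given the past. By Chebyshev's inequality for martingales, with probability $1-O(1/L)$ this occurs for at least $\eta L/2$ of the last $L$ orders. By Lemma~\ref{l:pipe}, we also have $|P-\mu L|\le L^{3/4}$ outside an event of time-averaged probability $O(L^{-1/4})$.

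Suppose that both events occur, and fix a large constant $C_1$. If $\sum q_j^2>C_1L$, then Lemma~\ref{l:basic} shows that the conditional mean of $c(X(k+L))$ is at least $2\gamma s_0$. Otherwise put $\tilde q_j=\min(q_j,L^{1/4})$. Then $\sum(q_j-\tilde q_j)\le C_1L^{3/4}$, so
\[
\sum\tilde q_j^2=\sum(\tilde q_j-\mu)^2+2\mu\sum\tilde q_j-\mu^2L\ge\big(\mu^2+\eta^3/2-o(1)\big)L .
\]
Since $\sum\tilde q_j(U_j-1)\preceq\sum q_j(U_j-1)$, \eqref{clt} bounds the conditional mean cost below by
\[
\gamma\big(s_0^2+\rho^2\eta^3L/2\big)^{1/2}-o(\sqrt L).
\]
Averaging over time and comparing with (a) completes the proof.
\end{proof}

\end{document}
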